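\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{hyp}[theorem]{Hypotheses}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\calE{\mathcal E}
\def\calG{\mathcal G}
\def\calK{\mathcal K}
\def\calT{\mathcal T}
\def\calU{\mathcal U}
\def\liet{\mathfrak t}
\def\liep{\mathfrak p}
\def\What{\widehat W}
\def\Jbar{\overline J}
\def\Hom{\operatorname{Hom}}
\def\sign{\operatorname{sign}}
\def\pair#1#2{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\bf\LARGE Completions of mapping class groups\\[4pt] and winding numbers}\\
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Every group has a Malcev completion, that is, a universal homomorphism to a
prounipotent group over $\Q$. This sees nothing of a perfect group, such as a
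mapping class group of genus at least $3$. Deligne's remedy is to fix a Zariski
dense representation $\rho:\Gamma\to S$ in a semisimple group over $\Q$, and to
take the universal lift of $\rho$ to an extension of $S$ by a prounipotent
group. This lift $\Gamma\to\calG$ is the {\it completion of $\Gamma$ relative
to $\rho$}.

Let $\Gamma_{g,r}^n$ be the mapping class group in genus $g$ with $r$ boundary
circles and $n$ marked points, all fixed pointwise. Let
$\rho:\Gamma_{g,r}^n\to Sp_g(\Z)$ be its action on the homology of the closed
surface, and $T_{g,r}^n=\ker\rho$ the Torelli group. Write $\calT_{g,r}^n$ for
the Malcev completion of $T_{g,r}^n$, and $\calU_{g,r}^n$ for the prounipotent
radical of the completion of $\Gamma_{g,r}^n$ relative to $\rho$. We give a
short proof of the following theorem of Hain.

\begin{main}
For all $g\ge3$ and $r,n\ge0$, the natural map
$\calT_{g,r}^n\to\calU_{g,r}^n$ is onto, and its kernel is central and
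isomorphic to $\Q$.
\end{main}

In \cite{hain} the kernel is shown to be non-trivial for $g\ge3$ and one
dimensional for $g\ge8$. Hain later observed \cite[Theorem 3.4]{hain:inf} that
a better range in Borel's vanishing theorem lowers $8$ to $3$.

The difficulty is to show that the kernel is not trivial. We use a single
representation. If $\Sigma$ has one boundary circle, the first homology of its
unit tangent bundle has dimension $2g+1$, and it is a hyperplane in a
symplectic space of dimension $2g+2$. The action of the Torelli group extends
to a symplectic action on the larger space, because $p_1=3\sign$ for
$4$-manifolds. The action of the mapping class group does not, because of the
lantern and chain relations. If the kernel were trivial, complete reducibility
would turn the first extension into the second. A count of invariant vectors
then gives all other $r$ and $n$ at once.

Hain's proof reduces to genus $3$. There it uses mixed Hodge theory, the
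archimedean height of the cycle $C-C^-$ and a count of theta characteristics to
find the Chern class of a biextension line bundle; see also the survey
\cite{hl}. The shortest later version known to us, as in \cite[\S6]{hm}, keeps
the cycle and the line bundle, and quotes the value $(8g+4)\lambda$ of the
Chern class, which is a substantial theorem in its own right
\cite{morita:linear,hr}. The proof below needs neither the cycle nor the line
bundle, and uses no moduli spaces. It also does without the Casson invariant,
Harer's computation of $H^2$ and presentations of mapping class groups. Apart
from classical facts, we quote only Johnson's computation of $H_1(T_g;\Q)$ and
Borel's theorem. Hain's proof uses both of them as well.

Several of the ideas are borrowed. The centrality, the surjectivity and the
upper bound in Section~\ref{general} belong to the theory in \cite[\S4]{hain},
much of which was also found by Looijenga. We prove them again; the arguments
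for (\ref{central}) are essentially those of Hain and Deligne. The
representation of dimension $2g+1$ is Trapp's \cite{trapp}. In cohomological
terms, the two facts about extending it are known from the work of Morita
\cite{morita:jac,morita:casson} and Meyer \cite{meyer}: the obstruction is, up
to sign, the first Miller--Morita--Mumford class, and Morita's trivialization
of it on the Torelli group is his core of the Casson invariant. The signature
theorem is used in a similar way in \cite[\S3.2]{krw}. Playing the lantern
relation against the chain relation is the standard test for a central
extension of a mapping class group \cite{harer,gervais,en}. Our contribution is
to show that these two facts suffice for the non-triviality, and to prove them
directly.
\medskip

\noindent{\bf Conventions:} The matrices in $Sp_g$ have size $2g$. Homology and
cohomology have rational coefficients unless others are shown. Algebraic and
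proalgebraic groups are affine and defined over $\Q$, and we use the same
letter for such a group and its rational points. Homomorphisms between them are
algebraic.

\section{Generalities on relative completion}\label{general}

Let $S$ be a connected semisimple group, and let $\rho:\Gamma\to S$ have
Zariski dense image $L$ and kernel $T$. Let $\calG$ be the relative completion,
$\calU$ the kernel of $\calG\to S$, and $\calT$ the Malcev completion of $T$.
The images of $\Gamma$ in $\calG$ and of $T$ in $\calT$ are Zariski dense. The
map $T\to\calU$ induces
$$
\Phi:\calT\to\calU,
$$
whose kernel we call $\calK$. Let $\liet=\liet^1\supseteq\liet^2\supseteq\cdots$
be the lower central series of the Lie algebra of $\calT$.

We use two classical facts. Rational representations of $S$ are completely
reducible. Every extension of $S$ by a unipotent group splits (Levi
decomposition, \cite{mostow}). Lifting a splitting one step at a time, one sees
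that the inverse limit of a tower of such extensions also splits.

Call a finite dimensional $\Q\Gamma$-module {\it admissible} if each of its
composition factors comes, via $\rho$, from a rational representation of $S$.
As $L$ is dense, a $\Gamma$-submodule of a rational representation is an
$S$-submodule. So admissible modules are closed under subquotients, extensions
and tensor products.

\begin{lemma}\label{extend}
The action of $\Gamma$ on an admissible module $M$ extends to $\calG$.
\end{lemma}

\begin{proof}
Fix a composition series. Consider the pairs $(s,\alpha)\in S\times GL(M)$ such
that $\alpha$ preserves the series and acts as $s$ on each factor. They form an
extension of $S$ by a unipotent group, to which $\rho$ lifts. Now apply the
universal property.
\end{proof}

\begin{hyp}\label{hyp}
For the rest of this section, assume that $H_1(T)$ is admissible, and that
$H^1(L;V)=0$ for every rational representation $V$ of $S$.
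\end{hyp}

Since $\liet^m/\liet^{m+1}$ is a quotient of $H_1(T)^{\otimes m}$, each
$\liet/\liet^m$ is admissible. By (\ref{extend}) and density, the conjugation
action of $\Gamma$ extends to an action of $\calG$ on $\calT$ by automorphisms.
For $\gamma\in\calG$ and $x,y\in\calT$ we have
\begin{equation}\label{crossed}
\Phi(\gamma\cdot x)=\gamma\,\Phi(x)\,\gamma^{-1},\qquad
\Phi(y)\cdot x=yxy^{-1},
\end{equation}
because these identities hold on the dense subgroups coming from $\Gamma$ and
$T$.

\begin{proposition}\label{central}
The group $\calK$ is central in $\calT$, and $\Phi$ is onto.
\end{proposition}

\begin{proof}
The second identity in \eqref{crossed} gives centrality. The first shows that
$\Phi(\calT)$ is normal in $\calG$. If $\Phi(\calT)\ne\calU$, then
$\calG/\Phi(\calT)$ has a quotient $V\rtimes S$ with $V$ a non-zero rational
representation. The map $\Gamma\to V\rtimes S$ kills $T$, so it is given by a
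$1$-cocycle on $L$. This cocycle is a coboundary, so the image lies in a
conjugate of $S$. That contradicts density.
\end{proof}

Thus $\calG$ acts on $\calK$ through $S$, and $\calK$ is a product of
irreducible representations of $S$.

\begin{proposition}\label{bound}
For each irreducible rational representation $V$ of $S$, there is a linear
injection $\Hom_S(\calK,V)\to H^2(L;V)$.
\end{proposition}

\begin{proof}
Write $\calG=\calU\rtimes S$, and put $\calE=\calT\rtimes S$. By
\eqref{crossed}, the map $(x,s)\mapsto\Phi(x)s$ is a homomorphism
$\calE\to\calG$, and an element of $\calE$ conjugates $\calT$ in the way that
its image in $\calG$ acts. This homomorphism is onto with kernel $\calK$. The
fibered product $\widetilde\Gamma=\Gamma\times_\calG\calE$ is therefore an
extension of $\Gamma$ by $\calK$ in which the diagonal copy of $T$ is normal.
Dividing by that copy gives an extension
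$$
1\to\calK\to\widetilde\Gamma/T\to L\to1 .
$$
Send $f\in\Hom_S(\calK,V)$ to the class of its pushout along $f$.

Suppose that $f\ne0$ and that this pushout splits. Put $\calK'=\ker f$, so that
$\calK/\calK'=V$. The preimage of a splitting is a subgroup of
$\widetilde\Gamma/\calK'$ which contains $T$ and maps isomorphically to
$\Gamma$. It gives a lift $\Gamma\to\calE/\calK'$ of $\rho$ which is the
natural map on $T$. This lift extends to $\calG$, so the projection
$\calT\to\calT/\calK'$ factors through $\Phi$. Hence $\calK=\calK'$, a
contradiction.
\end{proof}

The next result is our means of detecting $\calK$.

\begin{proposition}\label{criterion}
Let $J$ be an extension of $S$ by a unipotent group $N$, and let
$Z\subseteq N$ be a one dimensional subgroup which is central in $J$. Let
$\psi:\Gamma\to J/Z$ be a lift of $\rho$. Suppose that $\psi$ does not lift to
$J$, but that $\psi|_T$ lifts to a homomorphism $h:T\to N$. Then the induced
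map $h:\calT\to N$ is non-trivial on $\calK$.
\end{proposition}

\begin{proof}
Extend $\psi$ to $\calG$ and pull back $J$. This gives a central extension
$\widetilde\calG=\widetilde\calU\rtimes S$ of $\calG$ by $Z$. Suppose that $h$
kills $\calK$. Then $h$ descends to $\calU=\calT/\calK$, so
$\widetilde\calU\cong\calU\times Z$, and $Z$ injects into the abelianization of
$\widetilde\calU$. By complete reducibility there is an $S$-invariant
homomorphism $\mu:\widetilde\calU\to Z$ which is the identity on $Z$. Then
$(x,s)\mapsto\mu(x)$ is a homomorphism $\widetilde\calG\to Z$ whose kernel maps
isomorphically to $\calG$. So $\psi$ lifts to $J$, contrary to assumption.
\end{proof}

\section{The unit tangent bundle}\label{tangent}

Let $C$ be a closed oriented surface of genus $g\ge3$, let $D\subset C$ be a
disk, and let $\Sigma$ be the complement of its interior. Put
$H=H_1(\Sigma)=H_1(C)$, with intersection form $\pair{\ }{\ }$. We choose the
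handedness of Dehn twists so that the twist $t_a$ about a simple closed curve
$a$ acts on $H$ by $x\mapsto x+\pair axa$.

The group $\Gamma_{g,1}$ acts on the circle bundle $U\Sigma$ of tangent
directions, up to homotopy, and so on $W=H_1(U\Sigma)$. It fixes the class $z$
of the fiber and preserves the form pulled back from $W/\Q z=H$. An oriented
simple closed curve $a$ lifts to $U\Sigma$ by its tangent direction; let
$\vec a\in W$ be the class of the lift. A nowhere vanishing vector field on
$\Sigma$ gives a splitting $W=H\oplus\Q z$, in which the components of $\vec a$
are the homology class and the winding number of $a$. Reversing $a$ changes the
sign of $\vec a$. The following facts are standard; compare \cite{trapp}.

\begin{lemma}\label{winding}
{\rm (a)} The twist $t_a$ acts on $W$ by $w\mapsto w+\pair{\vec a}w\vec a$.

{\rm (b)} If $a_1,\dots,a_m$ is the oriented boundary of a subsurface $R$ of
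$\Sigma$, then $\sum\vec a_i=\chi(R)z$.
\end{lemma}

\begin{proof}
Part (b) is the Poincar\'e--Hopf theorem. For (a), note that the classes
$\vec b$ span $W$. At each crossing of $b$ with $a$, the twist inserts into $b$
one circuit of $a$, in the direction given by the sign of the crossing. The
quarter turns made on entering and leaving this circuit cancel.
\end{proof}

Let $\What=H\oplus\Q z\oplus\Q z'$ be the orthogonal sum of $H$ and a plane
with $\pair z{z'}=1$. It is a symplectic space, and $W=z^\perp$. Let $J$ be the
stabilizer of $z$ in $Sp(\What)$, often called the Jacobi group. For $v\in W$
put
$$
q(v)=\pair v{\,\cdot\,}\,v\in\operatorname{End}\What,\qquad \tau_v=1+q(v)\in J.
$$
If $v$ and $v'$ are orthogonal, then $q(v)q(v')=0$. The elements
$\tau_z^c=1+c\,q(z)$, $c\in\Q$, form a central subgroup $Z$ of $J$. It is the
kernel of the action of $J$ on $W$, since an element which is the identity on
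$W$ moves $z'$ by an element of $W^\perp=\Q z$.

For $u\in H$ put $\nu_u=\tau_{u+z}\tau_u^{-1}\tau_z^{-1}\in J$. Then
\begin{equation}\label{heis}
\nu_u(w)=w+\pair uwz+\pair zwu,\qquad
\nu_u\nu_v=\nu_{u+v}\,\tau_z^{\pair uv}.
\end{equation}
The restrictions of the $\nu_u$ to $W$, together with $Sp(H)$, generate the
group $\Jbar$ of all automorphisms of $W$ which fix $z$ and preserve the form.
So $J/Z=\Jbar$, and $J$ is an extension of $Sp(H)=Sp_g$ by the two step
unipotent group $N=\{\nu_u\tau_z^c\}$.

The action on $W$ is thus a lift
$$
\psi:\Gamma_{g,1}\to J/Z
$$
of $\rho$. It takes $t_a$ to the coset of $\tau_{\vec a}$. An element $\gamma$
of $T_{g,1}$ acts trivially on $z$ and on $W/\Q z$, so that
\begin{equation}\label{chill}
\gamma(w)=w+\pair{k(\gamma)}wz
\end{equation}
for a unique $k(\gamma)\in H$. In other words, $\psi(\gamma)$ is the coset of
$\nu_{k(\gamma)}$. The homomorphism $k:T_{g,1}\to H$ is known as the
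Chillingworth homomorphism.

\section{The case of mapping class groups}\label{mcg}

Now take $S=Sp_g$ and $L=Sp_g(\Z)$, with $g\ge3$. Write $\calK_{g,r}^n$ for the
kernel of $\calT_{g,r}^n\to\calU_{g,r}^n$; indices equal to zero are omitted.
Here are the two results that we quote.

\begin{theorem}[Johnson \cite{johnson}]\label{johnson}
There is an $L$-equivariant isomorphism $H_1(T_g)\cong\Lambda^3H/H$.
\end{theorem}

\begin{theorem}[Borel \cite{borel}; for the range, {\cite[Theorem 2]{tshishiku}}]
\label{borel}
Let $V$ be an irreducible rational representation of $Sp_g$. Then $H^1(L;V)=0$.
The space $H^2(L;V)$ is one dimensional if $V$ is trivial, and zero otherwise.
\end{theorem}

\begin{proposition}\label{upper}
The map $\calT_{g,r}^n\to\calU_{g,r}^n$ is onto. Its kernel is central, is
fixed pointwise by $\Gamma_{g,r}^n$, and has dimension at most one.
\end{proposition}

\begin{proof}
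By (\ref{central}), (\ref{bound}) and (\ref{borel}), it is enough to check that
$H_1(T_{g,r}^n)$ is admissible. One passes from $T_{g,r}^n$ to $T_g$ by
surjections of two kinds \cite[\S\S3.6, 4.2]{fm}. Capping a boundary circle
with a marked disk has a cyclic kernel, which is central in the mapping class
group. Forgetting a marked point has as kernel the fundamental group of the
surface with the other marked points removed, whose $H_1$ is an extension of
$H$ by a trivial module. As $H_1$ is right exact, admissibility follows from
(\ref{johnson}) by induction.
\end{proof}

To obtain the theorem of the introduction, it remains to prove:

\begin{theorem}\label{nontrivial}
If $g\ge3$ and $r,n\ge0$, then $\calK_{g,r}^n\ne1$.
\end{theorem}

We reduce it to two assertions about the homomorphism $\psi$ of
Section~\ref{tangent}.
\medskip

\noindent{\bf A:}\quad The restriction of $\psi$ to $T_{g,1}$ lifts to a
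homomorphism $T_{g,1}\to N$.

\smallskip
\noindent{\bf B:}\quad There is no homomorphism $\Gamma_{g,1}\to J$ which lifts
$\psi$.

\begin{proposition}\label{reduction}
Assertions {\bf A} and {\bf B} imply Theorem \ref{nontrivial}.
\end{proposition}

\begin{proof}
By (\ref{criterion}), some homomorphism $h:\calT_{g,1}\to N$ is non-trivial on
$\calK_{g,1}$. Placing $r$ holes and $n$ marked points inside $D$ gives
homomorphisms $\Gamma_{g,1}\to\Gamma_{g,r}^n\to\Gamma_g$ compatible with
$\rho$, and hence maps
$$
\calK_{g,1}\to\calK_{g,r}^n\to\calK_g .
$$
So it suffices to show that $\calK_{g,1}$ has non-trivial image in $\calT_g$.

Let $\liet$ be the Lie algebra of $\calT_{g,1}$. In $\liet/\liet^3$, let $x$ be
the logarithm of an element of $\calK_{g,1}$ not killed by $h$, and let $y$ be
the logarithm of the twist $t_\partial$ about $\partial\Sigma$. Both vectors
are $\Gamma_{g,1}$-invariant, $x$ by (\ref{upper}) and $y$ because $t_\partial$
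is central. Since $N$ is two step unipotent, $x\ne0$.

We claim that $x$ and $y$ are linearly independent. Let $I$ be the augmentation
ideal in the rational group algebra of the free group $\pi_1(\Sigma)$, based on
the boundary. The module $I/I^4$ has graded quotients $H$, $H^{\otimes2}$ and
$H^{\otimes3}$. So $\liet$ acts on it through $\liet/\liet^3$, and $x$ acts as
zero by (\ref{extend}). The twist $t_\partial$ acts as conjugation by the
boundary loop. This loop is $1\pm\omega$ modulo $I^3$, where
$\omega=\sum(a_i\otimes b_i-b_i\otimes a_i)$ for a symplectic basis $a_i,b_i$
of $H$. So $t_\partial$ changes an element of $I/I^4$ with leading term $a_1$
by $\pm(\omega\otimes a_1-a_1\otimes\omega)\ne0$. Thus $y$ does not act as
zero, which proves the claim.

The kernel $P$ of $T_{g,1}\to T_g$ is the disk pushing subgroup $\pi_1(UC)$
\cite[\S4.2.5]{fm}. It contains $t_\partial$. Since $\chi(C)\ne0$, we have
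$H_1(P)=H$ as a $\Gamma_{g,1}$-module. By the universal property, the kernel of
$\calT_{g,1}\to\calT_g$ is the Zariski closure of the image of $P$. Let $\liep$
be the image of its Lie algebra in $\liet/\liet^3$. Then $\liep/[\liep,\liep]$
is a quotient of $H$, and $[\liep,\liep]$ is a quotient of $\Lambda^2H$. The
trivial representation occurs just once in $H\oplus\Lambda^2H$, so the
invariant vectors in $\liep$ form at most a line. As $y\in\liep$, it follows
that $x\notin\liep$.
\end{proof}

\section{Proof of Theorem \protect\ref{nontrivial}}

By (\ref{reduction}), we have only to prove {\bf A} and {\bf B}. Completions
play no further part.

\begin{proof}[Proof of {\bf A}]
By \eqref{heis}, a map $\gamma\mapsto\nu_{k(\gamma)}\tau_z^{d(\gamma)}$ is a
homomorphism exactly when
$$
d(\gamma\delta)=d(\gamma)+d(\delta)+\pair{k(\gamma)}{k(\delta)}.
$$
Choose a basis $x_1,\dots,x_{2g}$ of $H$ and write $k=\sum k_ix_i$, where
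$k_i\in H^1(T_{g,1})$. A function $d$ as above exists if the class
$$
\kappa=\sum_{i,j}\pair{x_i}{x_j}\,k_i\cup k_j\in H^2(T_{g,1})
$$
vanishes. So we must show that $\kappa[B]=0$ for every closed connected
oriented surface $B$ and every homomorphism $\pi_1(B)\to T_{g,1}$.

Such a homomorphism is the monodromy of a smooth bundle $X\to B$ with fiber $C$
which contains the trivial bundle $B\times D$. (Build it over the $1$-skeleton
of $B$, and extend it over the $2$-cell by an isotopy.) The center of $D$ gives
a section with trivial normal bundle. Let $\xi,\eta\in H^2(X)$ be the
Poincar\'e duals of a fiber and of this section. Then $\xi^2=\eta^2=0$ and
$\xi\eta[X]=1$.

We have $\pi_1(X)=\pi_1(C)\rtimes\pi_1(B)$, and $\pi_1(B)$ acts trivially on
$H$. So for $x\in H$, the class $\pair x{\,\cdot\,}\in H^1(C)$ extends uniquely
to a class $\tilde x\in H^1(X)$ which vanishes on the section. By the
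Leray--Hirsch theorem,
$$
H^2(X)=\Q\xi\oplus\Q\eta\oplus M,
$$
where $M\cong H^1(B)\otimes H$ is spanned by the products $\alpha\tilde x$ with
$\alpha\in H^1(B)$. These products vanish on the fiber and on the section, so
$M$ is orthogonal to $\xi$ and $\eta$. Also
\begin{equation}\label{form}
(\alpha\tilde x)(\beta\tilde y)[X]=\pm\,\alpha\beta[B]\,\pair xy .
\end{equation}
Here and below, the signs $\pm$ depend only on conventions. As $x$ runs over a
Lagrangian subspace of $H$, the $\alpha\tilde x$ and $\xi$ span an isotropic
subspace of $H^2(X)$ of half the dimension. Hence $\sign X=0$.

Let $e$ be the Euler class of the tangent bundle along the fibers. Its degree
is $2-2g$ on a fiber and $0$ on the section, so $e=(2-2g)\eta+m$ with $m\in M$.
We claim that
\begin{equation}\label{euler}
m=\pm\sum k_i\tilde x_i .
\end{equation}
Take a loop $\ell$ in $B$ with monodromy $\gamma$, and a $1$-cycle $w$ in
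$U\Sigma$. Carrying $w$ around $\ell$ sweeps out a $2$-chain in the circle
bundle of vertical directions, with boundary $\gamma(w)-w$. By \eqref{chill},
we can add a $2$-chain in $U\Sigma$ so that the boundary becomes
$\pair{k(\gamma)}w$ times a fiber circle. The resulting chain projects to a
$2$-cycle $Y$ in $X$. Since the Euler class of a circle bundle is the
transgression of the class of its fiber, $e(Y)=\pm\pair{k(\gamma)}w$. The cycle
$Y$ misses the section, so $\eta(Y)=0$. It lies in the mapping torus over
$\ell$, where it meets a general fiber in the projection of $w$, so
$(\alpha\tilde x)(Y)=\pm\alpha(\ell)\pair xw$. As $\ell$ and $w$ are arbitrary,
\eqref{euler} follows.

The tangent bundle of $X$ is the sum of the vertical bundle and a bundle pulled
back from $B$, so $p_1(X)=e^2$. The signature theorem \cite[\S19]{ms}, with
\eqref{form} and \eqref{euler}, now gives
$$
0=3\sign X=p_1[X]=e^2[X]=m^2[X]=\pm\kappa[B],
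$$
as required.
\end{proof}

\begin{proof}[Proof of {\bf B}]
Suppose that $\varphi:\Gamma_{g,1}\to J$ lifts $\psi$. For each simple closed
curve $a$ there is a number $c(a)$ with
$$
\varphi(t_a)=\tau_{\vec a}\,\tau_z^{c(a)}.
$$
Conjugating by $\varphi(\gamma)$ shows that $c(\gamma a)=c(a)$. So $c$ takes a
single value $c_0$ on all non-separating curves.

Let $R\subset\Sigma$ be a four holed sphere with oriented boundary
$a_0,a_1,a_2,a_3$. The lantern relation \cite[\S5.1]{fm} says that
$t_{a_0}t_{a_1}t_{a_2}t_{a_3}$ is the product, in a suitable order, of the
twists about three curves $b_{12},b_{13},b_{23}$ in $R$, where $b_{ij}$, $a_i$
and $a_j$ bound a pair of pants. Put $v_i=\vec a_i+z$ for $i=1,2,3$. By
(\ref{winding}),
$$
\vec a_i=v_i-z,\qquad \pm\vec b_{ij}=v_i+v_j-z,\qquad
-\vec a_0=v_1+v_2+v_3-z .
$$
Like every quadratic map, $q$ satisfies
$$
q(v_1+v_2+v_3-z)+\sum_iq(v_i-z)=q(z)+\sum_{i<j}q(v_i+v_j-z).
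$$
All of these vectors are mutually orthogonal, so this says that
$\prod_{i=0}^3\tau_{\vec a_i}=\tau_z\prod_{i<j}\tau_{\vec b_{ij}}$. Applying
$\varphi$ to the lantern relation therefore gives
\begin{equation}\label{lantern}
1+\sum_{i=0}^3c(a_i)=\sum_{i<j}c(b_{ij}).
\end{equation}

We use this twice. First, build $\Sigma$ by gluing all four boundary circles of
$R$ to a connected surface of genus $g-3$ with five boundary circles. All seven
curves are then non-separating, so $1+4c_0=3c_0$, and $c_0=-1$. Second, build
$\Sigma$ by gluing a one holed torus to $a_0$, and a connected surface of genus
$g-3$ with four boundary circles to $a_1,a_2,a_3$. Now only $a_0$ separates, so
\eqref{lantern} gives $c(a_0)=-1$. By (\ref{winding}), $\vec a_0=\pm z$. Hence
$\varphi(t_{a_0})=1$.

Finally, take curves $a$ and $b$ in the one holed torus which cross once. The
chain relation \cite[\S4.4]{fm} says that $t_{a_0}=(t_at_b)^6$. The product
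$\tau_{\vec a}\tau_{\vec b}$ has determinant $1$ and trace $1$ on the
symplectic plane spanned by $\vec a$ and $\vec b$, and is the identity on its
orthogonal complement. So its sixth power is $1$, and
$$
1=\varphi(t_{a_0})=(\tau_{\vec a}\tau_{\vec b})^6\,\tau_z^{12c_0}=\tau_z^{-12}.
$$
This is a contradiction, since $q(z)\ne0$ on $\What$.
\end{proof}

\end{document}
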